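\documentclass[a4paper,10pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\id}{id}

\title{The Banach space-valued ergodic theorem for amenable groups via random covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

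\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the ergodic theorem of Pogorzelski and Schwarzenberger for almost additive, Banach space-valued set functions on countable amenable groups. The convergence and the formula for the limit are obtained without tilings or quasi tilings. We cover a finite set many times over by independently chosen translates of a single F{\o}lner set, and compute a variance and an expectation. The error estimate of the theorem, which is a statement about quasi tiles, follows from a double count, with smaller constants and for every index.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the almost additive ergodic theorem of {\sc Pogorzelski} and {\sc Schwarzenberger} \cite[Theorem~5.5]{PS}. The theorem concerns a function $F$ from the finite subsets of a colored amenable group to a Banach space. It asserts that $F(U_j)/|U_j|$ converges along every F{\o}lner sequence $(U_j)$ for which the pattern frequencies exist, and it provides a formula for the limit and an error estimate. The argument has three steps.
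\begin{itemize}
\item We extend almost additivity from partitions to covers of nearly constant multiplicity. The price is the total boundary of the atoms of the cover (Lemma~\ref{la:cover}).
\item We select translates of one F{\o}lner set independently at random. The multiplicity is then nearly constant and the atoms have small boundary (Proposition~\ref{prop:random}). This gives the convergence and the formula for the limit.
\item We derive the error estimate by summing over all translates of one quasi tiled set (Proposition~\ref{prop:slide}).
\end{itemize}

We now describe the sections and their relation to earlier work. Section~2 fixes the notation and shows that an abstract boundary term is dominated, up to a small multiple of the volume, by an edge boundary.

Section~3 contains the main idea. Theorems of the present type were proved for subshifts in \cite{L}, for $\ZZ^d$ in \cite{LMV}, and for groups with a F{\o}lner sequence of suitable monotiles in \cite{LSV}. To reach all amenable groups, \cite{PS} refines the quasi tilings of {\sc Ornstein} and {\sc Weiss} \cite{OW} and then constructs uniform families of them from two nested layers of tilings. Quasi tilings are also the basis of \cite{P1,SSV1}; see the survey \cite{SSV2}. The version for graph sequences in \cite{P2} rests on Elek's equipartition theorem, and the exact tilings of \cite{DHZ} are themselves built from quasi tilings. {\sc Brice\~no} and {\sc Iommi} \cite{BI} shorten proofs in this area by a reduction to additive functions. For their more general notion of almost additivity, that reduction is established for residually finite groups.

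The tiling proofs need many scales because the pieces have to be nearly disjoint. We let the pieces overlap heavily and divide by the mean multiplicity, so that one shape suffices. Several ingredients have precedents. Covers of constant multiplicity replace tilings for strongly subadditive functions, through Shearer's inequality \cite{MO,DFR}; Lemma~\ref{la:cover} is our substitute for that inequality. Random selection of F{\o}lner translates is used by {\sc Lindenstrauss} \cite{Li}, there to keep overlaps under control. Bounding the probability that two points are separated by a symmetric difference is familiar from random partitions and hashing, cf.\ \cite{Br}. We are not aware of an earlier use of these ideas for almost additive functions.

Section~4 treats the error estimate. Moving a window over a large tiled set is also the idea behind the uniform tiling theorem \cite[Theorem~4.6]{PS}. Summing over \emph{all} positions of the window makes the count exact, and that theorem is no longer needed.

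Section~5 states and proves the ergodic theorem. Its parts (i) and (ii) rest on Section~3, and part (iii) rests on Section~4. The appendix is not used in the proof. It shows, by the greedy method of \cite{OW}, that the quasi tiles to which part (iii) refers exist. No result from the literature is assumed. Statement numbers in \cite{PS} refer to the arXiv version.

\section{Preliminaries}

Let $G$ be a countable amenable group, $\cF(G)$ the set of its finite subsets, and $(X,\|\cdot\|)$ a Banach space. For non-empty $K,A\in\cF(G)$ put
\[
\sigma_K(A):=\frac1{|A|}\sum_{k\in K}|kA\setminus A|,\qquad
I_K(A):=\{g\in G\mid Kg\subseteq A\},\qquad
\rho_K(A):=1-\frac{|I_K(A)|}{|A|}.
\]
A sequence $(U_j)$ of non-empty finite sets is a \emph{F{\o}lner sequence} if $\sigma_K(U_j)\to0$ for every $K$. Since $I_K(A)=\bigcap_{k\in K}k^{-1}A$, we have $0\le\rho_K(A)\le\sigma_K(A)$. The \emph{$K$-boundary} $\partial_K(A)$ consists of the $g\in G$ for which $Kg$ meets both $A$ and $G\setminus A$. If $\id\in K$, then $\rho_K(A)\le|\partial_K(A)|/|A|$.

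\begin{Definition}
A map $b:\cF(G)\to[0,\infty)$ is a \emph{boundary term} if, for some $D>0$ and all $Q,Q'\in\cF(G)$,
\begin{enumerate}[(B1)]
\item $b(Qg)=b(Q)$ for all $g\in G$,
\item $b(U_j)/|U_j|\to0$ along every F{\o}lner sequence,
\item $b(Q)\le D|Q|$,
\item each of $b(Q\cap Q')$, $b(Q\cup Q')$, $b(Q\setminus Q')$ is at most $b(Q)+b(Q')$.
\end{enumerate}
A function $F:\cF(G)\to X$ is \emph{almost additive} with boundary term $b$ if
\[
\Bigl\|F(Q_1\cup\dots\cup Q_n)-\sum_{i=1}^nF(Q_i)\Bigr\|\le\sum_{i=1}^nb(Q_i)
\qquad\text{for pairwise disjoint }Q_1,\dots,Q_n\in\cF(G).
\]
\end{Definition}

In Sections~3 and~4, $F$ is almost additive and $C$ is a constant with $\|F(Q)\|\le C|Q|$ for all $Q$. No coloring is involved there. We shall compare $F(U)/|U|$ with the local average
\[
M_T(U):=\frac1{|U|}\sum_{g\in I_T(U)}\frac{F(Tg)}{|T|},\qquad\text{which satisfies }\|M_T(U)\|\le C .
\]

\begin{Lemma}\label{la:b}
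For every $\tau>0$ there are a non-empty $K\in\cF(G)$ and $L\ge0$ such that
\begin{equation}\label{eq:b}
b(A)\le\tau|A|+L\sum_{k\in K}|kA\setminus A|\qquad\text{for all }A\in\cF(G).
\end{equation}
\end{Lemma}

\begin{proof}
Let $K_1\subseteq K_2\subseteq\dots$ be non-empty finite sets exhausting $G$. If the claim fails, there are non-empty sets $A_n$ with
$D\ge b(A_n)/|A_n|>\tau+n\,\sigma_{K_n}(A_n)$.
Then $(A_n)$ is a F{\o}lner sequence violating (B2).
\end{proof}

\section{Covering lemmas}

The \emph{atoms} of a family $Q_1,\dots,Q_n\subseteq U$ are the cells of its Venn diagram: two points of $U$ lie in the same atom if they belong to exactly the same sets $Q_i$. The family may contain repetitions and need not cover $U$.

\begin{Lemma}\label{la:cover}
Let $Q_1,\dots,Q_n$ be subsets of $U\in\cF(G)$, and let $\cV$ be the set of their atoms. For $\lambda>0$ put $m:=\lambda^{-1}\sum_i\mathbf 1_{Q_i}$. Then
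\[
\Bigl\|F(U)-\frac1\lambda\sum_{i=1}^nF(Q_i)\Bigr\|\le(C+D)\sum_{x\in U}|1-m(x)|+2\sum_{A\in\cV}b(A).
\]
\end{Lemma}

\begin{proof}
The function $m$ has a constant value $m_A$ on each atom $A$. The set $U$ and all $Q_i$ are disjoint unions of atoms, so
\[
\Bigl\|F(U)-\sum_AF(A)\Bigr\|\le\sum_Ab(A),\qquad
\Bigl\|\frac1\lambda\sum_iF(Q_i)-\sum_Am_AF(A)\Bigr\|\le\sum_Am_A\,b(A).
\]
Hence the norm in question is at most $\sum_A\bigl(|1-m_A|\,\|F(A)\|+(1+m_A)\,b(A)\bigr)$. Now use $1+m_A\le2+|1-m_A|$ and $\|F(A)\|+b(A)\le(C+D)|A|$.
\end{proof}

We apply this to a random family of translates of one set.

\begin{Proposition}\label{prop:random}
Suppose that \eqref{eq:b} holds with $\tau,L\ge0$ and $K$. Then for all non-empty $T,U\in\cF(G)$ and all $\lambda\in\NN$,
\[
\Bigl\|\frac{F(U)}{|U|}-M_T(U)\Bigr\|\le(C+D)\Bigl(\frac1{\sqrt\lambda}+\rho_T(U)\Bigr)+2\tau+2L\,\sigma_K(U)+4\lambda L\,\sigma_K(T).
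\]
\end{Proposition}

\begin{proof}
Write $I=I_T(U)$. For each $g\in I$ make $\lambda$ trials with success probability $1/|T|$, all trials being independent, and take one copy of $Tg$ for each success. Let $Q_1,\dots,Q_n$ be the resulting random family, with $m$ and $\cV$ as in Lemma~\ref{la:cover}. The probability space is finite, and
\begin{equation}\label{eq:mean}
\EE\,\frac1\lambda\sum_iF(Q_i)=\frac1{|T|}\sum_{g\in I}F(Tg)=|U|\,M_T(U).
\end{equation}

\emph{The multiplicity.} The variable $\lambda m(x)$ counts the successes in $\lambda|I\cap T^{-1}x|\le\lambda|T|$ trials. So $m(x)$ has mean at most $1$ and variance at most $1/\lambda$, which gives $\EE|1-m(x)|\le\lambda^{-1/2}+1-\EE m(x)$. As $\sum_{x\in U}\EE m(x)=|I|$, we obtain
\begin{equation}\label{eq:mult}
\EE\sum_{x\in U}|1-m(x)|\le|U|\bigl(\lambda^{-1/2}+\rho_T(U)\bigr).
\end{equation}

\emph{The atoms.} For $k\in K$, the sum $\sum_{A\in\cV}|kA\setminus A|$ counts the $x\in U$ such that $kx$ is not in the atom of $x$. For such an $x$, either $kx\notin U$, which happens for $|kU\setminus U|$ points, or some selected translate contains exactly one of $x$ and $kx$. The number of $g\in G$ for which $Tg$ contains exactly one of these two points is $|T\triangle k^{-1}T|=2|kT\setminus T|$. For a given $x$, the second alternative therefore has probability at most $2\lambda|kT\setminus T|/|T|$. Summing \eqref{eq:b} over the atoms yields
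\begin{equation}\label{eq:atoms}
\EE\sum_{A\in\cV}b(A)\le|U|\bigl(\tau+L\,\sigma_K(U)+2\lambda L\,\sigma_K(T)\bigr).
\end{equation}

Take expectations in Lemma~\ref{la:cover}, use $\|\EE Y\|\le\EE\|Y\|$, and insert \eqref{eq:mean}--\eqref{eq:atoms}.
\end{proof}

\section{Averages over quasi tiles}

For $0<\eps<1/10$ put
\[
N=N(\eps):=\Bigl\lceil\frac{\log\eps}{\log(1-\eps)}\Bigr\rceil,\qquad
\eta_i=\eta_i(\eps):=\eps(1-\eps)^{N-i},\qquad
\beta:=2^{-N-1}\eps .
\]
Then $\eta_i\le\eps$ and $1-\eps\le\sum_{i=1}^N\eta_i\le1$. A family of finite sets $Q_i$ is \emph{$\eps$-disjoint} if there are pairwise disjoint subsets $Q_i'\subseteq Q_i$ with $|Q_i'|\ge(1-\eps)|Q_i|$.

\begin{Definition}\label{def:qt}
Finite sets $\{\id\}\subseteq T_1\subseteq\dots\subseteq T_N$ \emph{$\eps$-quasi tile} a non-empty $W\in\cF(G)$ if there are $Z_1,\dots,Z_N\in\cF(G)$ such that
\begin{enumerate}[(a)]
\item the sets $T_iZ_i$ are pairwise disjoint subsets of $W$,
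\item for each $i$, the family $(T_ic)_{c\in Z_i}$ is $\eps$-disjoint,
\item $\bigl||T_iZ_i|/|W|-\eta_i\bigr|<\beta$ for each $i$.
\end{enumerate}
They \emph{$\eps$-quasi tile $G$} if they $\eps$-quasi tile all members of some F{\o}lner sequence.
\end{Definition}

\begin{Remark}\label{rem:qt}
In \cite[Definition~4.1]{PS} the same is required for every sufficiently invariant $W$, so the tiles of that paper are admissible here. We use $\eps$-disjointness in its standard sense. Definition~3.1 of \cite{PS} is worded for pairs of sets, but the standard property is the one constructed in \cite[Theorem~4.4(b)]{PS} and used in the proofs there.
\end{Remark}

\begin{Lemma}\label{la:eps}
Let $Q_1,\dots,Q_n$ be $\eps$-disjoint subsets of $V\in\cF(G)$ and $s:=\sum_i|Q_i|$. Then
\[
\Bigl\|F(V)-\sum_iF(Q_i)\Bigr\|\le2\sum_ib(Q_i)+(C+D)(|V|-s)+(2C+4D)\,\eps s .
\]
\end{Lemma}

\begin{proof}
Put $R_i:=Q_i\setminus Q_i'$ and $r:=\sum_i|R_i|\le\eps s$. The set $V\setminus\bigcup_iQ_i'$ has $|V|-s+r$ elements, so almost additivity gives
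\begin{align*}
\Bigl\|F(V)-\sum_iF(Q_i')\Bigr\|&\le\sum_ib(Q_i')+(C+D)(|V|-s+r),\\
\|F(Q_i)-F(Q_i')\|&\le b(Q_i')+(C+D)|R_i| .
\end{align*}
Add these and use $b(Q_i')\le b(Q_i)+D|R_i|$, which follows from (B3) and (B4).
\end{proof}

\begin{Proposition}\label{prop:slide}
If $T_1,\dots,T_N$ $\eps$-quasi tile $G$, then for every non-empty $U\in\cF(G)$,
\[
\Bigl\|\frac{F(U)}{|U|}-\sum_{i=1}^N\eta_iM_{T_i}(U)\Bigr\|\le(8C+12D)\,\eps+2\sum_{i=1}^N\eta_i\frac{b(T_i)}{|T_i|}+(C+D)\,\rho_{T_N}(U).
\]
\end{Proposition}

\begin{proof}
Let $W$ be $\eps$-quasi tiled, and put $w_i:=|Z_i||T_i|/|W|$. By (b) we have $(1-\eps)w_i\le|T_iZ_i|/|W|\le w_i$. With (a), (c) and $N\beta\le\eps/4$ this gives
\begin{equation}\label{eq:w}
\sum_iw_i\le\frac{10}9,\qquad\sum_i|w_i-\eta_i|\le\frac{10}9\,\eps+N\beta\le2\eps .
\end{equation}

For each $g\in G$ apply Lemma~\ref{la:eps} to $V=U\cap Wg$ and to those tiles $T_icg$ ($1\le i\le N$, $c\in Z_i$) which are contained in $U$. Sum over $g$ and divide by $|U||W|$. Each $u\in I_{T_i}(U)$ is of the form $cg$ exactly $|Z_i|$ times, and $\sum_g|U\cap Wg|=|U||W|$. Writing
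\[
Y_W:=\frac1{|U||W|}\sum_{g\in G}F(U\cap Wg),\qquad a_i:=\frac{|I_{T_i}(U)|}{|U|}\in[1-\rho_{T_N}(U),1],
\]
and using (B1), we get
\[
\Bigl\|Y_W-\sum_iw_iM_{T_i}(U)\Bigr\|\le2\sum_iw_i\frac{b(T_i)}{|T_i|}+(C+D)\Bigl(1-\sum_iw_ia_i\Bigr)+(2C+4D)\,\eps\sum_iw_i .
\]
By \eqref{eq:w}, the three terms on the right are at most
\[
2\sum_i\eta_i\frac{b(T_i)}{|T_i|}+4D\eps,\qquad(C+D)\bigl(3\eps+\rho_{T_N}(U)\bigr),\qquad(3C+5D)\,\eps,
\]
and replacing $w_i$ by $\eta_i$ on the left costs at most $2C\eps$. This is the asserted bound with $Y_W$ in place of $F(U)/|U|$.

Finally, $U\cap Wg=U$ holds for exactly $|I_U(W)|=(1-\rho_U(W))|W|$ elements $g$. The other sets $U\cap Wg$ thus have total size $\rho_U(W)|U||W|$, and so $\|Y_W-F(U)/|U|\,\|\le2C\rho_U(W)$. This tends to $0$ as $W$ runs through the F{\o}lner sequence of Definition~\ref{def:qt}.
\end{proof}

\section{The almost additive ergodic theorem}

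Let $\cC:G\to\mathcal A$ be a coloring of $G$ by a finite set $\mathcal A$. For $T\in\cF(G)$, let $\cP(T)$ be the finite set of \emph{patterns} $P:T\to\mathcal A$. A pattern $P\in\cP(T)$ \emph{occurs at} $g\in G$ if $\cC(tg)=P(t)$ for all $t\in T$. The number of $g\in I_T(U)$ at which it occurs is denoted by $\#_P(\cC_{|U})$.

The function $F$ is \emph{$\cC$-invariant} if $F(Tg)$ depends only on the pattern $P\in\cP(T)$ occurring at $g$. We write $\tilde F(P)$ for this value, and $\tilde F(P):=0$ if $P$ occurs nowhere. Grouping translates by their patterns gives
\begin{equation}\label{eq:pattern}
M_T(U)=\sum_{P\in\cP(T)}\frac{\#_P(\cC_{|U})}{|U|}\,\frac{\tilde F(P)}{|T|}.
\end{equation}
A $\cC$-invariant function takes finitely many values on singletons. If it is also almost additive, then $\|F(Q)\|\le C|Q|$ for all $Q$ with $C=D+\max_g\|F(\{g\})\|$. Below, $C$ is any constant with this property.

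\begin{Assumption}\label{ass}
The function $F:\cF(G)\to X$ is almost additive and $\cC$-invariant, and $(U_j)$ is a F{\o}lner sequence along which the frequency $\nu_P:=\lim_j\#_P(\cC_{|U_j})/|U_j|$ of every pattern $P$ exists.
\end{Assumption}

For non-empty $T\in\cF(G)$ we abbreviate
\[
\mu(T):=\sum_{P\in\cP(T)}\nu_P\,\frac{\tilde F(P)}{|T|}.
\]

\begin{Theorem}\label{thm:ET}
Suppose that Assumption~\ref{ass} holds, and let $(S_n)$ be any F{\o}lner sequence.
\begin{enumerate}[(i)]
\item The sequence $F(U_j)/|U_j|$ converges in norm to some $\bar F\in X$.
\item We have $\bar F=\lim_n\mu(S_n)$. Moreover, for any choice of sets $T_i^\eps\in\{S_n\mid n\ge i\}$,
\[
\bar F=\lim_{\eps\searrow0}\sum_{i=1}^{N(\eps)}\eta_i(\eps)\,\mu(T_i^\eps).
\]
\item Let $0<\eps<1/10$, and suppose that $T_1,\dots,T_N$ $\eps$-quasi tile $G$. Then for every $j$,
\begin{align*}
\Bigl\|\frac{F(U_j)}{|U_j|}-\sum_{i=1}^N\eta_i\,\mu(T_i)\Bigr\|
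&\le(8C+12D)\,\eps+C\sum_{i=1}^N\eta_i\sum_{P\in\cP(T_i)}\Bigl|\frac{\#_P(\cC_{|U_j})}{|U_j|}-\nu_P\Bigr|\\
&\quad+2\sum_{i=1}^N\eta_i\frac{b(T_i)}{|T_i|}+(C+D)\frac{|\partial_{T_N}(U_j)|}{|U_j|}.
\end{align*}
\end{enumerate}
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem~5.5]{PS}. There, $(S_n)$ is nested, and the formula in (ii) is stated for quasi tiles $T_i^\eps\in\{S_n\mid n\ge i\}$. The estimate (iii) is stated for $j\ge j_0$, with $12C+33D$ in place of $8C+12D$, with $4$ in place of $2$, and with the last term
\[
(C+4D)\frac{|\partial_Q(U_j)|}{|U_j|}\sum_{i=1}^N|T_i|
\]
for a finite set $Q\supseteq T_N$. Each of our terms is at most the corresponding one. The first formula in (ii) is the single-tile formula of \cite{LMV,LSV}, now for all countable amenable groups. Properties (B1) and (B4) are used only for (iii).
\end{Remark}

\begin{proof}
(i) By \eqref{eq:pattern}, $M_T(U_j)\to\mu(T)$ for each $T$. In particular $\|\mu(T)\|\le C$. Put
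\[
r_n:=\limsup_{j\to\infty}\Bigl\|\frac{F(U_j)}{|U_j|}-\mu(S_n)\Bigr\|\le2C .
\]
Given $\tau>0$ and $\lambda\in\NN$, choose $K$ and $L$ by Lemma~\ref{la:b}. Proposition~\ref{prop:random} with $T=S_n$ and $U=U_j$ shows that
\[
r_n\le(C+D)\lambda^{-1/2}+2\tau+4\lambda L\,\sigma_K(S_n).
\]
The last term tends to $0$ as $n\to\infty$. Since $\tau$ and $\lambda$ are arbitrary, $r_n\to0$. By the triangle inequality, $F(U_j)/|U_j|$ is a Cauchy sequence. It has a limit $\bar F$, and $\|\bar F\|\le C$.

(ii) We now have $\|\bar F-\mu(S_n)\|=r_n\to0$. Fix $p\in\NN$. The weights $\eta_i$ with $i\le p$ sum to at most $p\eps$, and $0\le1-\sum_i\eta_i\le\eps$. Hence
\[
\Bigl\|\bar F-\sum_{i=1}^{N(\eps)}\eta_i\,\mu(T_i^\eps)\Bigr\|\le C\eps+2Cp\,\eps+\sup_{n>p}r_n .
\]
Let $\eps\searrow0$ and then $p\to\infty$.

(iii) By \eqref{eq:pattern} and $\|\tilde F(P)\|\le C|T_i|$ for $P\in\cP(T_i)$,
\[
\|M_{T_i}(U_j)-\mu(T_i)\|\le C\sum_{P\in\cP(T_i)}\Bigl|\frac{\#_P(\cC_{|U_j})}{|U_j|}-\nu_P\Bigr| .
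\]
Combine this with Proposition~\ref{prop:slide} and $\rho_{T_N}(U_j)\le|\partial_{T_N}(U_j)|/|U_j|$.
\end{proof}

In the applications of \cite{PS} to the integrated density of states and to percolation, $b(A)$ is a multiple of $|\partial_B(A)|$ for a ball $B$ of a word metric. Since $|\partial_B(A)|\le2\sum_{k\in B}|kA\setminus A|$, inequality \eqref{eq:b} then holds with $\tau=0$. This yields an explicit rate for a single tile.

\begin{Corollary}
Suppose that Assumption~\ref{ass} holds, and that \eqref{eq:b} holds with $\tau=0$. Then every non-empty $T\in\cF(G)$ with $\sigma_K(T)\le1$ satisfies
\[
\|\bar F-\mu(T)\|\le(C+D+8L)\,\sigma_K(T)^{1/3}.
\]
\end{Corollary}

\begin{proof}
Apply Proposition~\ref{prop:random} with $U=U_j$ and let $j\to\infty$. Then take $\lambda=\lceil\sigma_K(T)^{-2/3}\rceil$, or let $\lambda\to\infty$ if $\sigma_K(T)=0$.
\end{proof}

\section{Appendix}

We verify that the hypothesis of Theorem~\ref{thm:ET}(iii) can be met in every infinite $G$. This is the greedy construction of \cite{OW}, with the densities recorded as in \cite[Theorem~4.4]{PS}.

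\begin{Proposition}
Let $G$ be infinite, $0<\eps<1/10$, and let $(S_n)$ be a F{\o}lner sequence with $\id\in S_1\subseteq S_2\subseteq\dots$. Then there are sets $T_i\in\{S_n\mid n\ge i\}$, $1\le i\le N$, which $\eps$-quasi tile all but finitely many members of any F{\o}lner sequence.
\end{Proposition}

\begin{proof}
Let $\delta:=\beta/3$. Choose $T_i=S_{n_i}$ with $n_1<\dots<n_N$ such that $|T_i^{-1}T_l\setminus T_l|\le\delta|T_l|$ for $i<l$. Let $W$ satisfy $\rho_{T_N}(W)\le\delta$ and $|T_N|\le\delta|W|$. As $G$ is infinite, all but finitely many members of a F{\o}lner sequence do so.

For $i=N,\dots,1$ put $R_i:=W\setminus\bigcup_{l>i}T_lZ_l$ and $J_i:=\{g\mid T_ig\subseteq R_i\}\subseteq R_i$. Select the elements of $Z_i$ one at a time, for as long as the union $V$ of the translates of $T_i$ already selected has $|V|<\eps|J_i|$. Since $\sum_{g\in J_i}|T_ig\cap V|\le|T_i||V|$, some $c\in J_i$ then has $|T_ic\cap V|<\eps|T_i|$, and we select it. The sets $T_ic\setminus V$ witness $\eps$-disjointness. So (a) and (b) of Definition~\ref{def:qt} hold, and
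\[
\eps|J_i|\le|T_iZ_i|\le\eps|J_i|+\delta|W| .
\]

If $x\in R_i\setminus J_i$, then either $T_Nx\not\subseteq W$, or $x\in(T_i^{-1}T_l\setminus T_l)c$ for some $l>i$ and $c\in Z_l$. Hence
\[
|R_i\setminus J_i|\le\delta|W|+\delta\sum_{l>i}|Z_l||T_l|\le3\delta|W| .
\]
The numbers $v_i:=|T_iZ_i|/|W|$ and $q_i:=|R_i|/|W|$ therefore satisfy $|v_i-\eps q_i|\le\delta$. Since $q_N=1$ and $q_{i-1}=q_i-v_i$, downward induction gives $|q_i-(1-\eps)^{N-i}|\le\delta/\eps$. Thus $|v_i-\eta_i|\le2\delta<\beta$, which is (c).
\end{proof}

\end{document}
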